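\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\kb}{\mathbf k}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Fock-Carleson measures for derivatives]
{Fock-Carleson measures for derivatives: a proof by one convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rozenblum and Vasilevski characterized the Carleson measures for the $k$-th
derivative on the Fock space, with an embedding constant explicit in $k$.
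Their bounded Toeplitz operators with symbols of infinite differential order
are built on this theorem.

We prove it in a few lines from the reproducing formula and the inequality
$x^k\le k!\,e^x$. These show that the derivatives of all orders are controlled
by one and the same convolution. No Cauchy estimates, local mean value lemma,
or coverings are needed. We also derive the applications to Toeplitz operators
and, by a separate argument, lower the factor $(k!)^2$ in the constant to $k!$.
\end{abstract}
\maketitle

\section{Introduction}

A Toeplitz operator in the Fock space $\Fc^2(\C)$ may have as its symbol a
function, a measure, or a distribution. In \cite{RV}, Rozenblum and Vasilevski
treated all these cases in the language of sesquilinear forms, and went on to
symbols containing derivatives of measures of arbitrarily high order. The main
analytic theorem of that paper, Theorem~5.4 (we use the numbering of the arXiv
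version), concerns the inequality
\begin{equation}\label{eq:FC}
 \int_\C |f^{(k)}(z)|^2e^{-|z|^2}\,d|\mu|(z)\le \varpi\,\|f\|^2,
 \qquad f\in\Fc^2(\C).
\end{equation}
It states: \emph{\eqref{eq:FC} holds with a finite $\varpi$ if and only if, for
some, and then for every, $r>0$, the quantity
\begin{equation}\label{eq:M}
 M_k(\mu,r)=\sup_{\zeta\in\C}\,(1+|\zeta|^2)^k\,|\mu|(B(\zeta,r))
\end{equation}
is finite; moreover, one can take $\varpi=C(r)(k!)^2M_k(\mu,r)$, with $C(r)$
depending on $r$ only.} Here $B(\zeta,r)$ is the open disk with center $\zeta$
and radius $r$. The control in $k$ is what allows series of derivatives of
measures to be summed.

The case $k=0$ is due to Isralowitz and Zhu \cite{IZ}. The proof in \cite{RV}
uses the Cauchy formula on a circle whose radius depends on the point, with
small and large $|z|$ treated separately, then a local mean value lemma from
\cite{IZ}, and finally a lattice covering of finite multiplicity. The
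multidimensional version in \cite{ERV} has the same plan. For a fixed $k$, the
criterion can also be obtained from the Littlewood-Paley formulas and Carleson
theorems for weighted Fock spaces, see \cite{CFP}. It is contained as well in
the recent theorem of Dong and Hu \cite{DH} on sums of weighted differentiation
operators, which rests on Cauchy and mean value estimates for weighted
translates of $f$ and on a binomial inversion. In these last two approaches the
dependence of the constants on $k$ is left unspecified.

The aim of this note is to give a shorter and more elementary proof of the
whole statement, including the constant. It has two steps. First, we read off
from the reproducing formula that, throughout the disk $B(\zeta,r)$, the
function $|f^{(k)}(z)|e^{-|z|^2/2}$ is at most a constant times
$k!\,(1+|\zeta|^2)^{k/2}$ times the value at $\zeta$ of the convolution of
$|f|e^{-|\cdot|^2/2}$ with $e^{-|\cdot|}$ (Proposition~\ref{pr:conv}). Second,
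we square and integrate in $\zeta$ (Theorem~\ref{th:main}). The case $k=0$ is
not assumed; it is proved along with the others.

The tools are familiar. The differentiated reproducing formula was used by Cho
and Zhu \cite[Lemma~5]{CZ} to estimate derivatives in Fock-Sobolev spaces, and
it appears in \cite{ERV} for another purpose. Domination by a convolution is a
usual way to treat the Fock projection, and averaging over disks is a usual way
to treat Carleson measures; for the general background see \cite{Zhu}. For
necessity we test on normalized reproducing kernels, as in \cite{IZ,RV}. The
simplification comes from the kernel bound \eqref{eq:kernel}, which separates
the order $k$ from the variable of integration.

The remaining results are not needed for the proof of Theorem~\ref{th:main}.
In Section~\ref{ss:sharp} we improve the constant and correct the refinement
stated in \cite[Theorem~5.9]{RV}. We also include direct proofs of the
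operator-theoretic statements highlighted in \cite{RV}: the $^*$-algebra
property (Theorem~\ref{th:algebra}), boundedness and compactness for
derivatives of measures (Proposition~\ref{pr:forms} and
Corollary~\ref{co:compact}), and the representation of an arbitrary bounded
operator by such symbols (Theorem~\ref{th:universal}).

\section{Sesquilinear forms and the Fock space}

Let $\Ac$ be a Hilbert space of functions with reproducing kernel $\kb_z$.
Following \cite{RV}, take a linear topological space $X$, a continuous
sesquilinear map $G:\Ac\oplus\Ac\to X$, and a functional $\Phi\in X'$. The
Toeplitz operator with these data is $(T_{G,\Phi}f)(z)=\Phi(G(f,\kb_z))$.

\begin{theorem}[{cf.\ \cite[Theorem~4.1]{RV}}]\label{th:algebra}
The operators $T_{G,\Phi}$ are exactly the bounded operators in $\Ac$. In
particular, they form a $^*$-algebra.
\end{theorem}

\begin{proof}
The scalar form $\Phi\circ G$ is continuous, so it equals $\langle Tf,g\rangle$
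for a bounded $T$; putting $g=\kb_z$ gives $T_{G,\Phi}=T$. Conversely, a bounded
$T$ arises from $X=\C$, $G(f,g)=\langle Tf,g\rangle$, $\Phi=\mathrm{id}$.
\end{proof}

The real question is therefore which concrete expressions define bounded forms.
From now on, $\Ac$ is the space $\Fc^2=\Fc^2(\C)$ of entire functions that are
square integrable with respect to $d\nu=\pi^{-1}e^{-|w|^2}dV(w)$, where $dV$ is
the area measure. The monomials form an orthogonal basis, with $\|w^n\|^2=n!$,
and $\kb_z(w)=e^{w\bar z}$ has norm $e^{|z|^2/2}$. For
$f=\sum a_nw^n\in\Fc^2$ we have
$\langle f,w^k\kb_z\rangle=\sum_m a_{m+k}(m+k)!\,z^m/m!$, that is,
\begin{equation}\label{eq:repr}
 f^{(k)}(z)=\int_\C \bar w^{\,k}e^{z\bar w}f(w)\,d\nu(w).
\end{equation}
We also use the identity
\begin{equation}\label{eq:gauss}
 |e^{z\bar w}|\,e^{-|z|^2/2-|w|^2/2}=e^{-|z-w|^2/2}.
\end{equation}
A measure $\mu$ is either a positive Borel measure or a complex Radon measure on
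$\C$, and $|\mu|$ is its variation.

\section{Derivatives of functions in the Fock space}

\subsection{A convolution estimate and the embedding theorem}
For $f\in\Fc^2$, put
\[
 u_f(w)=|f(w)|e^{-|w|^2/2},\qquad
 U_f(\zeta)=\frac1{2\pi}\int_\C e^{-|\zeta-w|}u_f(w)\,dV(w).
\]
Since $(2\pi)^{-1}e^{-|w|}$ is a probability density, the Cauchy-Schwarz
inequality and Tonelli's theorem give
\begin{equation}\label{eq:young}
 \int_\C U_f^2\,dV\le\int_\C u_f^2\,dV=\pi\|f\|^2.
\end{equation}

\begin{proposition}\label{pr:conv}
If $f\in\Fc^2$, $k\in\Z_+$, and $|z-\zeta|<r$, then
\begin{equation}\label{eq:conv}
 |f^{(k)}(z)|e^{-|z|^2/2}\le 2e^{3+2r}\,k!\,(1+|\zeta|^2)^{k/2}\,U_f(\zeta).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:repr} and \eqref{eq:gauss}, the left-hand side is at most
\[
 \frac1\pi\int_\C |w|^ke^{-|z-w|^2/2}\,u_f(w)\,dV(w).
\]
Write $t=|w-\zeta|$. Then $|w|\le(1+|\zeta|^2)^{1/2}(1+t)$ and
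$(1+t)^k\le k!\,e^{1+t}$, while $\frac12|z-w|^2\ge 2|z-w|-2\ge 2t-2r-2$. Hence
\begin{equation}\label{eq:kernel}
 |w|^ke^{-|z-w|^2/2}\le e^{3+2r}\,k!\,(1+|\zeta|^2)^{k/2}\,e^{-t},
\end{equation}
and \eqref{eq:conv} follows.
\end{proof}

\begin{definition}
Let $\varpi_k(\mu)\in[0,\infty]$ be the least constant $\varpi$ in
\eqref{eq:FC}. As in \cite{RV}, $\mu$ is called a \emph{$k$-FC measure} when
$\varpi_k(\mu)<\infty$.
\end{definition}

\begin{theorem}\label{th:main}
For every measure $\mu$, every $k\in\Z_+$, and every $r>0$,
\begin{equation}\label{eq:main}
 e^{-(r+1)^2}M_k(\mu,r)\le\varpi_k(\mu)\le C(r)\,(k!)^2M_k(\mu,r),
\end{equation}
where $C(r)=4r^{-2}e^{6+4r}$. In particular, $\mu$ is a $k$-FC measure if and
only if $M_k(\mu,r)$ is finite for some, equivalently for every, $r>0$.
\end{theorem}

\begin{proof}
For the upper bound we may assume that $M_k(\mu,r)<\infty$, so that $|\mu|$ is
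$\sigma$-finite. A point $z$ lies in $B(\zeta,r)$ for a set of centers $\zeta$
of area $\pi r^2$. By Tonelli's theorem, \eqref{eq:conv}, and \eqref{eq:young},
\begin{align*}
 \int_\C|f^{(k)}|^2e^{-|z|^2}d|\mu|
 &=\frac1{\pi r^2}\int_\C
   \Big(\int_{B(\zeta,r)}|f^{(k)}|^2e^{-|z|^2}d|\mu|\Big)dV(\zeta)\\
 &\le\frac{4e^{6+4r}}{\pi r^2}\,(k!)^2M_k(\mu,r)\int_\C U_f^2\,dV\\
 &\le C(r)\,(k!)^2M_k(\mu,r)\,\|f\|^2.
\end{align*}

For the lower bound, given $\zeta$, choose $w$ with $|w-\zeta|=1$ and
$|w|=|\zeta|+1$. Inserting the unit vector $f(z)=e^{z\bar w-|w|^2/2}$ into
\eqref{eq:FC} and using \eqref{eq:gauss}, we get
\[
 \varpi_k(\mu)\ge|w|^{2k}\int_\C e^{-|z-w|^2}d|\mu|(z)
 \ge(1+|\zeta|^2)^k\,e^{-(r+1)^2}\,|\mu|(B(\zeta,r)).\qedhere
\]
\end{proof}

\begin{remark}
This completes the proof of \cite[Theorem~5.4]{RV}. The values of
$(1+|z|^2)^k$ at two points of a disk can differ by a factor exponential in
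$k$, so a covering argument needs extra care to keep $C(r)$ independent of $k$.
The issue does not arise above, since \eqref{eq:conv} already has the weight at
the center. The shift from $\zeta$ to $w$ in the lower bound removes the need
for a separate test function near the origin.
\end{remark}

\subsection{A better constant}\label{ss:sharp}
The factor $(k!)^2$ can be lowered by applying the classical Schur test to the
Gram kernel of the functionals $f\mapsto f^{(k)}(z)$. Put
\[
 Q_k(t)=\sum_{j=0}^k\binom kj\frac{k!}{j!}\,t^j,\qquad q(z)=Q_k(|z|^2).
\]
Thus $Q_k(t)=k!\,L_k(-t)$, with $L_k$ the Laguerre polynomial. The point mass
case of the next theorem is the sharp pointwise estimate of Haslinger, Kalaj,
and Vujadinovi\'c \cite{HKV}. Inequalities for the area measure with the weight
$1/q$ are studied in \cite{Ka,KM}.

\begin{theorem}\label{th:sharp}
Let $S=\sup_z\int_\C e^{-|z-w|^2/2}q(w)\,d|\mu|(w)$. For every $r>0$,
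\[
 \varpi_k(\mu)\le S\le
 2r^{-2}e^{r+1/2}\sup_{\zeta\in\C}\,q(\zeta)\,|\mu|(B(\zeta,r)).
\]
For a point mass $\mu=\delta_a$, we have $\varpi_k(\mu)=S=q(a)$.
\end{theorem}

\begin{proof}
We may take $\mu\ge0$. Let $\kappa_z(w)=w^ke^{w\bar z-|z|^2/2}$, so that
$\langle f,\kappa_z\rangle=f^{(k)}(z)e^{-|z|^2/2}$ by \eqref{eq:repr}. The
Leibniz rule gives
\[
 \langle\kappa_z,\kappa_w\rangle=Q_k(w\bar z)\,e^{w\bar z-|z|^2/2-|w|^2/2}.
\]
Hence $\kappa_z$ is norm continuous in $z$ and $\|\kappa_a\|^2=q(a)$, which
settles the case of a point mass. The coefficients of $Q_k$ are positive, so
the Cauchy-Schwarz inequality and \eqref{eq:gauss} yield
\[
 |\langle\kappa_z,\kappa_w\rangle|\le\sqrt{q(z)q(w)}\;e^{-|z-w|^2/2}.
\]
Suppose that $S<\infty$. Since $q\ge1$, $\mu$ is finite on compact sets. For a
compact $K$, set
\[
 \phi(z)=\langle f,\kappa_z\rangle,\qquad I=\int_K|\phi|^2d\mu,\qquad
 h=\int_K\phi(z)\kappa_z\,d\mu(z).
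\]
Then $I=\langle f,h\rangle$, and
\[
 \|h\|^2\le\int_K\!\int_K
 \frac{|\phi(z)|^2q(w)+|\phi(w)|^2q(z)}2\,e^{-|z-w|^2/2}\,d\mu(z)\,d\mu(w)\le SI.
\]
Thus $I^2\le SI\|f\|^2$. Letting $K$ increase to $\C$ gives $\varpi_k(\mu)\le S$.

For the second inequality, assume that its right-hand side is finite. The
function $q$ is convex, so $q(w)$ does not exceed its mean over $B(w,r)$. Also,
for $|w-\zeta|<r$,
\[
 e^{-|z-w|^2/2}\le e^{1/2-|z-w|}\le e^{r+1/2}e^{-|z-\zeta|}.
\]
By Tonelli's theorem,
\[
 S\le\frac{e^{r+1/2}}{\pi r^2}\,
 \sup_z\int_\C e^{-|z-\zeta|}q(\zeta)\,\mu(B(\zeta,r))\,dV(\zeta),
\]
and it remains to use $\int_\C e^{-|\zeta|}dV=2\pi$.
\end{proof}

\begin{corollary}\label{co:sharp}
Let $\gamma(k,\zeta)=k!$ for $|\zeta|\le k$ and $\gamma(k,\zeta)=1$ for
$|\zeta|>k$. Then
\[
 \varpi_k(\mu)\le 2r^{-2}e^{r+3/2}\sup_{\zeta\in\C}\,
 \gamma(k,\zeta)\,(1+|\zeta|^2)^k\,|\mu|(B(\zeta,r)).
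\]
\end{corollary}

\begin{proof}
The binomial formula gives $Q_k(t)\le k!\,(1+t)^k$ for $t\ge0$. The coefficient
of $t^{k-i}$ in $Q_k$ is at most $k^{2i}/i!$, so
$Q_k(t)\le t^ke^{k^2/t}\le e\,t^k$ for $t>k^2$. Apply Theorem~\ref{th:sharp}.
\end{proof}

\begin{example}\textsf{A distant point mass.}
In \cite[Theorem~5.9]{RV} such a bound is stated with $k^{-1/2}$, rather than
$1$, as the value of $\gamma(k,\zeta)$ for $|\zeta|>k$. This is not possible
with a constant $c(r)$ independent of $k$. Indeed, for $k\ge1$, $\mu=\delta_a$,
and $|a|>k+r$, it would give
\[
 |a|^{2k}\le q(a)=\varpi_k(\delta_a)\le c(r)\,k^{-1/2}\big(1+(|a|+r)^2\big)^k.
\]
Letting $|a|\to\infty$, we would get $c(r)\ge k^{1/2}$ for all $k$. So the value
$1$ in Corollary~\ref{co:sharp} is optimal up to a factor independent of $k$.
\end{example}

\section{Forms with derivatives and their Toeplitz operators}

\subsection{Derivatives of a single measure}
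For a half-integer $k$, a $k$-FC measure is defined by the finiteness of
\eqref{eq:M}. For $\alpha,\beta\in\Z_+$, the symbol called in \cite{RV} the
coderivative of $\mu$ of order $(\alpha,\beta)$ is the form
\[
 F_{\mu,\alpha,\beta}(f,g)=\frac{(-1)^{\alpha+\beta}}{\pi}
 \int_\C f^{(\alpha)}(z)\,\overline{g^{(\beta)}(z)}\,e^{-|z|^2}d\mu(z).
\]
Since $U_f$ is the same for all orders, unequal orders cause no extra work.

\begin{proposition}\label{pr:forms}
If $\alpha+\beta=2k$ and $M_k(\mu,r)<\infty$, then
\[
 |F_{\mu,\alpha,\beta}(f,g)|\le
 \pi^{-1}C(r)\,\alpha!\,\beta!\,M_k(\mu,r)\,\|f\|\,\|g\|.
\]
\end{proposition}

\begin{proof}
Let $m(\zeta)=(1+|\zeta|^2)^k|\mu|(B(\zeta,r))$. Average over disks as in the
proof of Theorem~\ref{th:main}, and apply \eqref{eq:conv} to $f^{(\alpha)}$ and
to $g^{(\beta)}$. This gives
\begin{equation}\label{eq:forms}
 |F_{\mu,\alpha,\beta}(f,g)|\le
 \pi^{-2}C(r)\,\alpha!\,\beta!\int_\C m\,U_f\,U_g\,dV.
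\end{equation}
Now use the Cauchy-Schwarz inequality and \eqref{eq:young}.
\end{proof}

\begin{corollary}\label{co:compact}
If, in addition, $m(\zeta)\to0$ as $|\zeta|\to\infty$, then the operator $T$
defined by $F_{\mu,\alpha,\beta}$ is compact.
\end{corollary}

\begin{proof}
By \eqref{eq:forms} and \eqref{eq:young}, $\|Tf\|^2\le c\int m^2U_f^2\,dV$, with
$c$ independent of $f$. Let $\|f_n\|\le1$ and $f_n\to0$ weakly. Then
$u_{f_n}\le1$ and $u_{f_n}\to0$ pointwise. By dominated convergence, the same
holds for $U_{f_n}$, and the integral of $m^2U_{f_n}^2$ over $|\zeta|\le R$
tends to zero for each $R$. The integral over $|\zeta|>R$ is at most
$\pi\sup_{|\zeta|>R}m^2$. Therefore $\|Tf_n\|\to0$.
\end{proof}

\subsection{Series of derivatives of measures}
In the terminology of \cite{RV}, a bounded form $F$ is of \emph{weak
almost-finite type} if there are $\frac{\alpha+\beta}2$-FC measures
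$\mu_{\alpha,\beta}$ such that
\[
 F(f,g)=\lim_{j\to\infty}\sum_{\alpha,\beta\le j}
 F_{\mu_{\alpha,\beta},\alpha,\beta}(f,g),\qquad f,g\in\Fc^2.
\]
We use the same truncations as \cite{RV}, but write down the measures
explicitly.

\begin{theorem}[{cf.\ \cite[Theorems~6.13, 6.15]{RV}}]\label{th:universal}
For each bounded operator $T$ in $\Fc^2$, the form $\langle Tf,g\rangle$ is of
weak almost-finite type, with all the measures supported at the origin. If $T$
is compact, the operators defined by the partial sums converge to $T$ in norm.
\end{theorem}

\begin{proof}
Take
\[
 \mu_{\alpha,\beta}=\frac{(-1)^{\alpha+\beta}\pi}{\alpha!\,\beta!}\,
 \langle Tz^\alpha,z^\beta\rangle\,\delta_0 .
\]
Let $\Pc_jf$ be the Taylor polynomial of $f$ of degree $j$ at the origin. Then
\[
 \sum_{\alpha,\beta\le j}F_{\mu_{\alpha,\beta},\alpha,\beta}(f,g)
 =\sum_{\alpha,\beta\le j}\frac{f^{(\alpha)}(0)}{\alpha!}\,
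 \frac{\overline{g^{(\beta)}(0)}}{\beta!}\,\langle Tz^\alpha,z^\beta\rangle
 =\langle T\Pc_jf,\Pc_jg\rangle.
\]
The $\Pc_j$ are orthogonal projections converging strongly to the identity.
Hence $\Pc_jT\Pc_j\to T$ weakly, and in norm when $T$ is compact.
\end{proof}

\end{document}
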